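\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,accents}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\hcirc}{\accentset{\circ}{h}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dm}{\,\mathrm{d}\bar\mu}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\title{The Willmore center of mass and the Kazdan-Warner identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and T.~Koerber have shown that the foliation of an asymptotically Schwarzschild $3$-manifold by area-constrained Willmore spheres is centered at the Hamiltonian center of mass if the scalar curvature is sufficiently symmetric. We give a short proof of this theorem under a slightly weaker hypothesis. The idea is to apply the linearized Kazdan-Warner identity to the induced metric of a leaf multiplied by the square of its mean curvature. No expansion of the Willmore energy is needed.
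\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian $3$-manifold with scalar curvature $R$, viewed as initial data of an isolated gravitating system. It is called $C^4$-asymptotic to Schwarzschild with mass $m>0$ if, outside a compact set, it has a chart onto $\{x\in\mathbb{R}^3:|x|>1\}$ in which
\begin{equation}\label{decay}
g=\bigg(1+\frac{m}{2\,|x|}\bigg)^4\bar g+\sigma\qquad\text{with}\qquad\partial_J\sigma=O(|x|^{-2-|J|})\quad\text{for }|J|\leq4.
\end{equation}
Here and below, a bar refers to the Euclidean metric $\bar g=\langle\cdot,\cdot\rangle$. The Hamiltonian center of mass $C$ of T.~Regge and C.~Teitelboim \cite{RT} and of R.~Beig and N.~\'O~Murchadha \cite{BO} has the components
\begin{equation}\label{com}
C^\ell=\lim_{r\to\infty}\frac{1}{16\,\pi\,m\,r}\int_{S_r(0)}\bigg(\sum_{i,j=1}^3x^\ell\,x^j\,(\partial_ig_{ij}-\partial_jg_{ii})-\sum_{i=1}^3(x^i\,g_{i\ell}-x^\ell\,g_{ii})\bigg)\dm,
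\end{equation}
whenever these limits exist.

G.~Huisken and S.-T.~Yau \cite{HY} have defined a center of mass geometrically, by means of a foliation by constant mean curvature spheres. One may use critical points of the Hawking mass among surfaces of given area instead. These area-constrained Willmore surfaces solve
\begin{equation}\label{willmore}
\Delta H+(|\hcirc|^2+\Ric(\nu,\nu)+\kappa)\,H=0
\end{equation}
for some $\kappa\in\mathbb{R}$, where $\nu$ is the outward normal, $H$ the mean curvature, and $\hcirc$ the traceless second fundamental form. Foliations by such surfaces were first constructed by T.~Lamm, J.~Metzger, and F.~Schulze \cite{LMS} for small perturbations of Schwarzschild. M.~Eichmair and T.~Koerber have removed the smallness assumption. We write $S^2=S_1(0)$.

\begin{thm}[{\cite[Theorem 5 and Proposition 17]{EK1}; see Appendix \ref{leaves}}]\label{existence}
Let $(M,g)$ be $C^4$-asymptotic to Schwarzschild with mass $m>0$ and assume that
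\[
\sum_{i=1}^3x^i\,\partial_i(|x|^2\,R)\leq o(|x|^{-2})\qquad\text{and}\qquad R(x)-R(-x)=o(|x|^{-4}).
\]
Then the complement of a compact set is foliated by spheres $\Sigma(\kappa)$, $\kappa\in(0,\kappa_0)$, that solve \eqref{willmore}. They have the form
\[
\Sigma(\kappa)=\{a+r\,(1+v(y))\,y:y\in S^2\},
\]
where $v$ is orthogonal to $1,y^1,y^2,y^3$ in $L^2(S^2)$ and where, as $\kappa\to0$,
\[
r\to\infty,\qquad |a|=o(r),\qquad\text{and}\qquad\|v\|_{C^4(S^2)}=o(1).
\]
\end{thm}

The Willmore center of mass is the limit, if it exists, of the barycenters of these leaves:
\[
C_{ACW}=\lim_{\kappa\to0}|\Sigma(\kappa)|^{-1}\int_{\Sigma(\kappa)}x\,\mathrm{d}\mu.
\]

\subsection*{Outline of the results}
We give a new proof of the main result of M.~Eichmair and T.~Koerber in \cite{EK2}, in the following slightly stronger form.

\begin{thm}[{cf.~\cite[Theorem 2]{EK2}}]\label{main}
Let $(M,g)$ be $C^4$-asymptotic to Schwarzschild with mass $m>0$ and Hamiltonian center of mass $C$. Assume that, as $x\to\infty$,
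\begin{align}
\sum_{i=1}^3x^i\,\partial_i\big(|x|^2\,R(C+x)\big)&\leq o(|x|^{-2}),\label{radial}\\
R(C+x)-R(C-x)&=o(|x|^{-5}).\label{even}
\end{align}
Then $C_{ACW}$ exists and is equal to $C$.
\end{thm}

\begin{rema}\label{hypotheses}
In \cite{EK2}, these conditions are expressed in the coordinates $\tilde x=x-C$ centered at $C$, and the stronger bound $o(|x|^{-3})$ is required in \eqref{radial}. Since Schwarzschild is scalar flat, \eqref{decay} gives
\begin{equation}\label{R decay}
\partial_JR=O(|x|^{-4-|J|})\qquad\text{for }|J|\leq2.
\end{equation}
Replacing $C$ by $0$ thus changes the left-hand sides of \eqref{radial} and \eqref{even} by $O(|x|^{-3})$ and $O(|x|^{-5})$, respectively. In particular, Theorem \ref{existence} applies.
\end{rema}

\subsection*{Outline of the paper}
The proof in \cite{EK2} expands the Willmore energy of the surfaces produced by a Lyapunov-Schmidt reduction to third order in the inverse radius. It uses the explicit shape of these surfaces and an integral identity for the Einstein tensor on their exterior, and then differentiates the expansion with respect to the center. A.~Pe\~nuela Diaz \cite{PD} has extended this approach to initial data that are not time-symmetric.

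We work on a single leaf, with induced metric $\gamma$. By \eqref{willmore}, the Gauss curvature of $H^2\,\gamma$ is
\[
\tfrac14+H^{-2}\,(\kappa+\tfrac12\,R)
\]
up to terms that are quadratic in $\hcirc$ and $\nabla H$. On the other hand, the Gauss curvature of a nearly round metric has no first spherical harmonics, again up to quadratic terms. The first moment of $H$ is therefore determined by that of $R$. As in the study of constant mean curvature spheres, the first moment of $H$ is a multiple of $a-C$. One $L^2$-estimate on $S^2$ controls the errors. The details are in Section \ref{proof}. Apart from Theorem \ref{existence}, which provides the foliation, we use only the standard formulas listed in Appendix \ref{formulas}.

Several ingredients have precedents. The device of dividing \eqref{willmore} by $H$ and inserting the Gauss equation appears, in integrated form, in \cite{LMS}. Lemma \ref{KW} is the linearization of the identity of J.~Kazdan and F.~Warner \cite{KW}. A.~Neves and G.~Tian \cite{NT} have applied that identity to the induced metric in order to center constant mean curvature spheres in asymptotically hyperbolic manifolds. Lemma \ref{moment} is a version of an identity of L.-H.~Huang \cite{Huang}. The last step uses \eqref{radial} to the same effect as \cite[Lemma 24]{EK1}. Our contribution is to combine these by way of the metric $H^2\,\gamma$.

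\section{Proof of Theorem \ref{main}}\label{proof}

We begin with two general facts about Gauss curvature. The round metric of $S^2$ is denoted by $\bar\gamma$, its connection by $\bar\nabla$, and its Laplacian by $\bar\Delta$.

\begin{lem}\label{conformal}
Let $\Sigma$ be a surface with induced metric $\gamma$ that solves \eqref{willmore} and has $H>0$. The Gauss curvature of $H^2\,\gamma$ is
\[
K_*=\tfrac14+H^{-2}\,\big(\kappa+\tfrac12\,R+\tfrac12\,|\hcirc|^2+|\nabla\log H|^2\big).
\]
\end{lem}

\begin{proof}
We have $H^2\,K_*=K-\Delta\log H$, where $K$ is the Gauss curvature of $\gamma$. The Gauss equation and \eqref{willmore} read
\begin{align*}
K&=\tfrac14\,H^2+\tfrac12\,R-\tfrac12\,|\hcirc|^2-\Ric(\nu,\nu),\\
-\Delta\log H&=\kappa+|\nabla\log H|^2+|\hcirc|^2+\Ric(\nu,\nu).
\end{align*}
Add these two equations.
\end{proof}

\begin{lem}\label{KW}
If $k$ is a symmetric two-tensor on $S^2$ that is small in $C^2$, then the Gauss curvature $K$ of $\bar\gamma+k$ satisfies
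\[
\int_{S^2}K\,y\dm=O\big(\|k\|^2_{W^{2,2}(S^2)}\big).
\]
\end{lem}

\begin{proof}
By \eqref{K variation} and Taylor's theorem,
\[
K=1+\tfrac12\,(\dv_{S^2}\dv_{S^2}k-\bar\Delta\tr_{S^2}k-\tr_{S^2}k)+O(|k|^2+|\bar\nabla k|^2+|\bar\nabla^2k|^2).
\]
Multiply by $y^\ell$ and integrate by parts. The linear term drops out because $\bar\nabla^2y^\ell=-y^\ell\,\bar\gamma$, so that $\bar\nabla^2y^\ell-(\bar\Delta y^\ell)\,\bar\gamma-y^\ell\,\bar\gamma=0$.
\end{proof}

From now on, $(M,g)$ is as in Theorem \ref{existence} and $C$ is assumed to exist. We consider a leaf $\Sigma(\kappa)$ with its data $a$, $r$, and $v$. All error terms refer to the limit $\kappa\to0$ and are uniform on $S^2$. Let
\[
\epsilon=r^{-2}\,(1+|a|)\qquad\text{and}\qquad q=\epsilon+\sum_{j=0}^4|\bar\nabla^jv|.
\]
Note that $\epsilon=o(r^{-1})$ and that $q$ is a function on $S^2$ with $q=o(1)$.

We substitute $x=a+r\,z$ and divide the metric by $r^2$. The leaf becomes $\hat\Sigma=\{(1+v(y))\,y:y\in S^2\}$, and it solves \eqref{willmore} with parameter $\hat\kappa=r^2\,\kappa$. The rescaled metric has components $g_{ij}(a+r\,z)$ and scalar curvature $r^2\,R(a+r\,z)$. We write it as
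\[
g_S+\tau\qquad\text{where}\qquad g_S=\bigg(1+\frac{m}{2\,r\,|z|}\bigg)^4\bar g.
\]
Thus $g_S$ is the rescaled Schwarzschild metric centered at $a$ rather than at the origin. Let $\sigma_r$ be the tensor with components $\sigma_{ij}(r\,z)$. Expanding \eqref{decay} in $a/r$, we obtain, in $C^3(\{1/2\leq|z|\leq2\})$,
\begin{equation}\label{tau}
\tau=\sigma_r-2\,m\,r^{-2}\,|z|^{-3}\,\langle a,z\rangle\,\bar g+O(\epsilon\,|a|\,r^{-1}).
\end{equation}
The last term is $o(\epsilon)$, and $\tau=O(\epsilon)$ in this norm.

Below, $\gamma$, $H$, $\hcirc$, and
\[
W=H^{-1}\,\Delta H+|\hcirc|^2+\Ric(\nu,\nu)
\]
are computed on $\hat\Sigma$ with respect to $g_S+\tau$ and are pulled back to $S^2$. A subscript $S$ indicates their values for $v=0$ and $\tau=0$, that is, on a sphere of symmetry of Schwarzschild. There, $\hcirc_S=0$, the metric $\gamma_S$ is a constant multiple $(1+o(1))\,\bar\gamma$ of the round metric, and
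\[
H_S=2+o(1)\qquad\text{and}\qquad W_S=-2\,m\,r^{-1}\,\big(1+\tfrac{m}{2\,r}\big)^{-6}
\]
are constant.

The quantities $W$ and $\hcirc$, as well as $\gamma$, $H$, and their first two derivatives, are smooth functions of the following variables: $y$, $r^{-1}$, the $4$-jet of $v$ at $y$, and the $3$-jet of $\tau$ at $(1+v(y))\,y$. The two jets are of size $O(q)$. By Taylor's theorem, each of these quantities differs from its value at $v=0$, $\tau=0$ by $O(q)$. Moreover, the difference agrees with the Euclidean linearization in $(v,\tau)$ up to $O((r^{-1}+q)\,q)=o(q)$. In particular, $H>0$ and, with $H'$ as in \eqref{H variation},
\begin{align}
H&=H_S-(\bar\Delta+2)\,v+H'(\tau)+o(q),\label{H expansion}\\
W&=W_S-\tfrac12\,\bar\Delta(\bar\Delta+2)\,v+O(\epsilon)+o(q).\label{W expansion}
\end{align}
In \eqref{H expansion}, we have evaluated the $1$-jet of $\tau$ at $y$ instead of $(1+v(y))\,y$. This costs only $O(\epsilon\,|v|)=o(q)$.

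\begin{lem}\label{shape}
There holds $\|q\|_{L^2(S^2)}=O(\epsilon)$ and $\hat\kappa=(2\,m+o(1))\,r^{-1}$.
\end{lem}

\begin{proof}
Since $W=-\hat\kappa$, \eqref{W expansion} gives
\[
\bar\Delta(\bar\Delta+2)\,v-2\,(\hat\kappa+W_S)=O(\epsilon)+o(q).
\]
The two terms on the left are orthogonal in $L^2(S^2)$, the second being constant. The kernel of the elliptic operator $\bar\Delta(\bar\Delta+2)$ is spanned by $1,y^1,y^2,y^3$, and $v$ is orthogonal to it. Hence
\[
\|v\|_{W^{4,2}(S^2)}+|\hat\kappa+W_S|=O(\epsilon)+o(\|q\|_{L^2(S^2)}).
\]
By the definition of $q$, the last term can be absorbed. Both claims follow, using that $\epsilon=o(r^{-1})$.
\end{proof}

\begin{lem}\label{moment}
There holds
\[
\int_{S^2}H\,y\dm=8\,\pi\,m\,r^{-2}\,(a-C)+o(\epsilon).
\]
\end{lem}

\begin{proof}
The first two terms on the right of \eqref{H expansion} are orthogonal to $y^\ell$, and the last one contributes $o(\epsilon)$ by Lemma \ref{shape}. It remains to insert \eqref{tau} into $H'$.

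The function $\psi=-2\,m\,r^{-2}\,|z|^{-3}\,\langle a,z\rangle$ is homogeneous of degree $-2$. By \eqref{H variation}, $H'(\psi\,\bar g)=\bar D_y\psi-\psi=6\,m\,r^{-2}\,\langle a,y\rangle$. Thus
\[
\int_{S^2}H'(\psi\,\bar g)\,y\dm=8\,\pi\,m\,r^{-2}\,a.
\]
For $\sigma_r$, we integrate the second term in \eqref{H variation} by parts, using $\bar\nabla y^\ell=e_\ell-y^\ell\,y$. Since $\tr_{S^2}\sigma_r=\overline{\tr}\,\sigma_r-\sigma_r(y,y)$, we find
\[
-2\int_{S^2}H'(\sigma_r)\,y^\ell\dm=\int_{S^2}\Big[y^\ell\,(\overline{\dv}\,\sigma_r-\mathrm{d}\,\overline{\tr}\,\sigma_r)(y)-\sigma_r(y,e_\ell)+y^\ell\,\overline{\tr}\,\sigma_r\Big]\dm.
\]
The right-hand side is $r^{-3}$ times the integral in \eqref{com}, with $\sigma$ in place of $g$. The Schwarzschild part of $g$ does not contribute to that integral, because its integrand is odd. The right-hand side is therefore $16\,\pi\,m\,r^{-2}\,C^\ell+o(r^{-2})$.
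\end{proof}

We can now locate the leaf. The next formula corresponds to \cite[Corollary 19]{EK2}, where $m=2$.

\begin{prop}\label{balance}
There holds
\[
32\,\pi\,m^2\,(a-C)=r^5\int_{S^2}R(a+r\,y)\,y\dm+o(1+|a|).
\]
\end{prop}

\begin{proof}
Write $H_S^2\,\gamma_S=c\,\bar\gamma$, where $c=4+o(1)$ is a constant. Then $H^2\,\gamma=c\,(\bar\gamma+k)$ with $|k|+|\bar\nabla k|+|\bar\nabla^2k|=O(q)$. By Lemma \ref{KW} and Lemma \ref{shape}, the Gauss curvature $K_*$ of $H^2\,\gamma$ satisfies
\[
\int_{S^2}K_*\,y\dm=O(\epsilon^2).
\]
Next, we apply Lemma \ref{conformal} to $\hat\Sigma$. We know that $\hcirc$, $\nabla H$, and $H-H_S$ are $O(q)$. By \eqref{R decay} and $r^{-2}\leq q$, the rescaled scalar curvature along $\hat\Sigma$ is $O(q)$ and equals $r^2\,R(a+r\,y)+O(q^2)$. Therefore,
\[
H_S^2\,(K_*-\tfrac14)=\hat\kappa-2\,\hat\kappa\,H_S^{-1}\,(H-H_S)+\tfrac12\,r^2\,R(a+r\,y)+O(q^2).
\]
We multiply by $y$ and integrate. The constants drop out, and we are left with
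\[
4\,\hat\kappa\,H_S^{-1}\int_{S^2}H\,y\dm=r^2\int_{S^2}R(a+r\,y)\,y\dm+O(\epsilon^2).
\]
By Lemma \ref{shape} and Lemma \ref{moment}, the left-hand side is $32\,\pi\,m^2\,r^{-3}\,(a-C)+o(\epsilon\,r^{-1})$. Also, $\epsilon^2=o(\epsilon\,r^{-1})$. Multiplying by $r^3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{hypotheses}, the preceding results apply. Let $b=a-C$ and $f(z)=r^4\,R(C+r\,z)$. By \eqref{R decay}, $f$ is bounded in $C^2(\{1/2\leq|z|\leq2\})$. Since $|b|=o(r)$,
\[
r^5\,R(a+r\,y)=r\,f(y+r^{-1}\,b)=r\,f(y)+\bar D_bf(y)+o(|b|).
\]
By \eqref{even}, the odd part of $r\,f$ on $S^2$ is $o(1)$. Taking the inner product of the formula in Proposition \ref{balance} with $b$, we obtain
\begin{equation}\label{b}
32\,\pi\,m^2\,|b|^2=\int_{S^2}\langle b,y\rangle\,\bar D_bf\dm+o(|b|+|b|^2).
\end{equation}
We split $b=\langle b,y\rangle\,y+b^\top$ and note that $\dv_{S^2}(\langle b,y\rangle\,b^\top)=|b^\top|^2-2\,\langle b,y\rangle^2$. Integration by parts gives
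\[
\int_{S^2}\langle b,y\rangle\,\bar D_bf\dm=\int_{S^2}\Big[\langle b,y\rangle^2\,(\bar D_yf+2\,f)-|b^\top|^2\,f\Big]\dm.
\]
Condition \eqref{radial} says that $\bar D_yf+2\,f\leq o(1)$ on $S^2$. It also implies that $f\geq-o(1)$ on $S^2$, because
\[
-r^2\,R(C+r\,y)=\int_r^\infty\partial_s\big(s^2\,R(C+s\,y)\big)\,\mathrm{d}s\leq o(r^{-2}).
\]
The integral in \eqref{b} is thus at most $o(|b|^2)$. As $m>0$, it follows that $b=o(1)$, that is, $a\to C$.

Finally, the area element of $\Sigma(\kappa)$ is a constant multiple of $(1+O(q))\dm$, and $x=a+r\,y+O(r\,q)$ on $\Sigma(\kappa)$. By Lemma \ref{shape},
\[
|\Sigma(\kappa)|^{-1}\int_{\Sigma(\kappa)}x\,\mathrm{d}\mu=a+O(r\,\epsilon)=C+o(1).\qedhere
\]
\end{proof}

\appendix

\section{The leaves of the foliation}\label{leaves}

We explain how the form of the leaves in Theorem \ref{existence} is read off from \cite{EK1}. There, the leaf of area $4\,\pi\,\lambda^2$ is constructed as a graph
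\[
\{\lambda\,\xi+(\lambda+u(y))\,y:y\in S^2\},
\]
where $\lambda\to\infty$ as $\kappa\to0$. The function $u$ is given by the implicit function theorem. It is orthogonal to $y^1,y^2,y^3$ and satisfies $\|u\|_{C^4(S^2)}=O(1)$; see \cite[Proposition 17]{EK1}. By \cite[Theorem 5]{EK1}, the leaves enclose the origin and their distance to it is $(1+o(1))\,\lambda$. Hence $\xi=o(1)$. With $u_0$ the mean value of $u$, we set
\[
a=\lambda\,\xi,\qquad r=\lambda+u_0,\qquad\text{and}\qquad v=r^{-1}\,(u-u_0).
\]
The expansions of $u$ and of the reduced Willmore energy obtained in \cite{EK1} are not used in Section \ref{proof}.

\section{Some variation formulas}\label{formulas}

We record three classical linearizations at the unit sphere $S^2\subset\mathbb{R}^3$. If its metric is varied in the direction $k$, the Gauss curvature changes to first order by
\begin{equation}\label{K variation}
\tfrac12\,(\dv_{S^2}\dv_{S^2}k-\bar\Delta\tr_{S^2}k-\tr_{S^2}k).
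\end{equation}
If $S^2$ is moved with normal speed $v$, its mean curvature changes to first order by $-(\bar\Delta+2)\,v$. If instead the Euclidean metric is varied in the direction $\tau$, the mean curvature changes to first order by $H'(\tau)$, where
\begin{equation}\label{H variation}
2\,H'(\tau)=(\mathrm{d}\,\overline{\tr}\,\tau-\overline{\dv}\,\tau)(y)-\dv_{S^2}\big(\tau(y,\cdot)|_{TS^2}\big)-\tr_{S^2}\tau.
\end{equation}

\end{document}
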